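# Large Filters on All Successor Cardinals, and Their Exact Limits

Claude

*Autonomous unpublished manuscript*

Shelah [Sh542, Conclusion 6] proved that, consistently, the second player wins the game of Definition 1 on a sequence of non-consecutive $\aleph_n$'s, each time for one normal filter concentrating on a prescribed cofinality. We determine the whole range of this theorem on successor cardinals.

Definition 2 lists the *admissible* parameters. Relative to a proper class of supercompact cardinals, it is consistent that the second player wins for all admissible parameters and all $\kappa$-complete filters at once (Conclusion 5). For all other parameters, ZFC proves that she has no winning strategy (Conclusion 10). Our hypothesis is stronger than Shelah's measurables of high Mitchell order, but those cannot suffice (Claim 11).

The closest earlier result is due to Ben-Neria [BN, §2]. His closed ideals, obtained from supercompacts, give the positive result for the club filter restricted to any stationary subset of any $\aleph_n$. Lemma 3 is the same standard collapsing argument carried through all the ordinals. Levine [Le] uses such collapses for the determinacy of cut and choose games on Boolean algebras. On the negative side, Matsubara and Shelah [MsSh, Theorem 6], continuing [Sh542, Claim 9], showed that no normal ideal on the successor of a singular cardinal has a proper quotient forcing. We borrow their use of clubs and countable models. The new contributions are the classification itself, the strategies at successors of singulars (Claim 4), and the ZFC bounds (Claims 7–9), which assume neither normality nor cardinal arithmetic.

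$$*\qquad\qquad *\qquad\qquad *$$

**1. Definition** ([Sh542]). Let $2\le\mu<\chi\le\kappa$ be cardinals, with $\kappa$ regular and uncountable, and let $\theta\le\kappa$ be an ordinal. Let $D$ be a filter on $\kappa$. Our filters are proper and contain all co-bounded sets.

The game $\mathrm{GM}_{\kappa,\chi,\theta,\mu}(D)$ has $\theta$ moves. At move $\zeta$, player I picks $\gamma_\zeta<\chi$ and $h_\zeta:\kappa\to\gamma_\zeta$. Player II answers with $B_\zeta\subseteq\gamma_\zeta$ such that $|B_\zeta|<\mu$. She wins if $\bigcap_{\varepsilon\le\zeta}h_\varepsilon^{-1}[B_\varepsilon]$ is $D$-positive for every $\zeta<\theta$.

**1A. Remark.** We let I play functions into any set of size $<\chi$. For a position $p$ of length $\zeta$, call $A_p=\bigcap_{\varepsilon<\zeta}h_\varepsilon^{-1}[B_\varepsilon]$ its set of *survivors*. If II follows a winning strategy and $\zeta<\theta$, then $A_p$ is $D$-positive, hence unbounded in $\kappa$.

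We say "II wins" when she has a winning strategy. This is preserved by lowering $\chi$ or $\theta$ and by raising $\mu$. If $D$ is $\kappa$-complete and $\theta\le\omega$, she wins by always choosing a piece that leaves a positive set.

**2. Definition.** Let $\kappa=\lambda^+$ and $\nu=\mathrm{cf}(\lambda)$. If $\lambda$ is regular, $(\kappa,\chi,\theta,\mu)$ is *admissible* iff $\theta\le\lambda$. If $\lambda$ is singular, admissibility is given by the following table.

| row | $\chi$ | $\mu$ | admissible iff |
|---|---|---|---|
| 1 | $\chi<\lambda$ | $\mu>\nu$ | $\theta\le\lambda$ |
| 2 | $\chi<\lambda$ | $\mu\le\nu$ | $\theta<\lambda$, or $\theta=\lambda$ and $\nu=\omega$ |
| 3 | $\chi=\lambda$ | $\mu>\nu$ | $\theta\le\nu$ |
| 4 | $\chi=\lambda$ | $\mu\le\nu$ | $\theta\le\omega$ |
| 5 | $\chi=\kappa$ | $\mu<\lambda$ | $\theta\le\omega$ |
| 6 | $\chi=\kappa$ | $\mu=\lambda$ | $\theta<\lambda$, or $\theta=\lambda$ and $\nu=\omega$ |

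**2A. Notation.** For singular $\lambda$, by [Sh-g, II 1.5] there are increasing regular cardinals $\langle\lambda_i:i<\nu\rangle$ with limit $\lambda$ and a *scale* $\langle f_\eta:\eta<\kappa\rangle$ in $\Pi=\prod_{i<\nu}\lambda_i$. This means that the sequence is increasing and cofinal in $\Pi$ under eventual domination $<^*$. We fix these. Dropping an initial segment, we assume $\lambda_0>\nu$, and also $\lambda_0>\mu$ if $\mu<\lambda$.

**3. Lemma.** If a proper class of supercompact cardinals is consistent, then so is GCH together with "there is no inaccessible cardinal" and

$(*)$ for all regular $\kappa>\tau>\omega$ and every $\tau^+$-complete filter $D$ on $\kappa$, II wins $\mathrm{GM}_{\kappa,\tau^+,\tau,2}(D)$.

*Proof:* Cutting the universe if necessary, assume that no inaccessible is a limit of supercompacts. Let $\tau_0=\aleph_1$, and let $\tau_{\xi+1}$ be the least supercompact above $\tau_\xi$. For limit $\xi$, let $\tau_\xi$ be the successor of the singular cardinal $\sup_{\zeta<\xi}\tau_\zeta$. Let $\langle P_\xi\rangle$ be the full support iteration of the collapses $\mathrm{Col}(\tau_\xi,<\tau_{\xi+1})$, and let $G$ be generic.

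We use the standard properties of this iteration. We have $|P_\xi|<\tau_{\xi+1}$, the forcing $P_{\xi+1}$ has size $\tau_{\xi+1}$ and the $\tau_{\xi+1}$-c.c., and the iteration from stage $\xi$ on is $\tau_\xi$-directed closed. For limit $\xi$, the cardinal $\tau_\xi$ stays regular, since a short cofinal sequence would already be added by some $P_\zeta$ with $\zeta<\xi$. So $V[G]$ satisfies ZFC + GCH, and its uncountable regular cardinals are exactly the $\tau_\xi$. In particular it has no inaccessibles.

Fix $\tau=\tau_\xi$, $\rho=\tau_{\xi+1}$, and $\kappa,D$ as in $(*)$. Take a successor $\eta>\xi+1$ with $\tau_\eta>\kappa$, so large that $W=V[G_\eta]$ contains all sets of $V[G]$ of rank $<\kappa+\omega$. It suffices to find the strategy in $W$. Write $W=V[G_{\xi+1}][H]$, where $H$ is generic for the $\rho$-directed closed forcing $R=P_\eta/G_{\xi+1}$.

**3A. Fact.** In $W$ there is a $\tau$-closed forcing $Q$ adding an ultrafilter $U\supseteq D$ on $\mathcal P(\kappa)^W$ which is closed under intersections of sequences of length $<\rho$ from $W$.

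*Proof:* Let $\Lambda=2^{\tau_\eta}$. Take $j:V\to M$ with critical point $\rho$, $j(\rho)>\Lambda$ and ${}^\Lambda M\subseteq M$. Then $j(P_{\xi+1})=P_{\xi+1}*C$, where $C=\mathrm{Col}(\tau,[\rho,j(\rho)))$.

In $M[G_{\xi+1}]$ the forcing $R$ is $\tau$-closed and of size $<j(\rho)$. So $C$ is equivalent there to $R\times C$, by the absorption property of the Levy collapse [Cu, §14]. Let $K$ be $C$-generic over $W$. Then $M[G_\eta][K]=M[G^*]$ for some $j(P_{\xi+1})$-generic $G^*$ extending $G_{\xi+1}$, and $j$ lifts to $V[G_{\xi+1}]\to M[G^*]$.

The set $j[H]$ belongs to $M[G^*]$, is directed, and has size $<j(\rho)$ there. So it has a lower bound in $j(R)$. Forcing with $j(R)$ below this bound, we lift to $j:W\to N$. Since $M[G^*]$ is closed under sequences of length $<\tau$ in $W[K]$, the two-step forcing $Q$ just described is $\tau$-closed in $W$.

By the closure of $M$, the set $j[D]$ belongs to $N$ and has size $<j(\rho)$ there. As $j(D)$ is $j(\rho)$-complete, there is $\delta\in\bigcap j[D]$. Let $U=\{X\in\mathcal P(\kappa)^W:\delta\in j(X)\}$. $\square_{3A}$

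**3B.** *Continuation of the proof of Lemma 3.* During the play II builds a descending sequence $\langle q_\zeta:\zeta<\tau\rangle$ in $Q$. Given $h_\zeta$, she chooses $q_\zeta$ and $y_\zeta$ with $q_\zeta\Vdash h_\zeta^{-1}\{y_\zeta\}\in\dot U$, and answers $\{y_\zeta\}$. Then $q_\zeta$ forces the current set of survivors into $\dot U$, so this set is $D$-positive. $\square_3$

**4. Claim.** Assume $(*)$. If $(\kappa,\chi,\theta,\mu)$ is admissible and $D$ is a $\kappa$-complete filter on $\kappa$, then II wins $\mathrm{GM}_{\kappa,\chi,\theta,\mu}(D)$.

*Proof:* Remark 1A covers $\lambda=\omega$ and rows 4 and 5. For regular $\lambda>\omega$, apply $(*)$ with $\tau=\lambda$. Now let $\lambda$ be singular. Applying $(*)$ to large regular $\tau<\lambda$ gives

$(**)$ II wins $\mathrm{GM}_{\kappa,\chi',\theta',2}(D')$ whenever $\chi',\theta'<\lambda$ and $D'$ is $\kappa$-complete.

*Row 1.* Fix winning strategies $\sigma_i$ for $\mathrm{GM}_{\kappa,\chi,\lambda_i,2}(D)$, for $i<\nu$, and run them in parallel. At move $\zeta$, II plays the union of the answers of those $\sigma_i$ with $\zeta<\lambda_i$. This union has size at most $\nu<\mu$. The survivors include those of any such $\sigma_i$, so they form a positive set.

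*Row 2.* By $(**)$ we may assume $\theta=\lambda$ and $\nu=\omega$. Divide $\lambda$ into consecutive blocks of order types $\lambda_n$, $n<\omega$. If $A$ is the positive set of survivors at the start of block $n$, let $D+A$ be the filter generated by $D$ and $A$. During this block II follows a winning strategy for $\mathrm{GM}_{\kappa,\chi,\lambda_n+1,2}(D+A)$. The survivors at the end of the block are again positive.

*Row 3.* Run in parallel winning strategies $\sigma_i$ for $\mathrm{GM}_{\kappa,\lambda_i,\nu,2}(D)$. At move $\zeta$, take the union of the answers of those $\sigma_i$ for which $\gamma_\varepsilon<\lambda_i$ for all $\varepsilon\le\zeta$. There is such an $i$ because $\zeta<\mathrm{cf}(\lambda)$. Conclude as in row 1.

*Row 6.* We may assume that I plays functions $h:\kappa\to\lambda$. II replaces $h$ by $\alpha\mapsto\min\{i:h(\alpha)<\lambda_i\}$ and consults a winning strategy for $\mathrm{GM}_{\kappa,\nu^+,\theta,2}(D)$, which exists by row 2. If it answers $\{i\}$, she plays the set $\lambda_i$. $\square_4$

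**5. Conclusion.** If a proper class of supercompact cardinals is consistent, then so is the following. GCH holds, every uncountable regular cardinal is a successor, and II wins $\mathrm{GM}_{\kappa,\chi,\theta,\mu}(D)$ for every admissible $(\kappa,\chi,\theta,\mu)$ and every $\kappa$-complete filter $D$ on $\kappa$.

*Proof:* By Lemma 3 and Claim 4. $\square_5$

**5A. Remark.** In particular II wins $\mathrm{GM}_{\lambda^+,\lambda^+,\lambda,2}(D)$ for every regular $\lambda$ and every normal filter $D$ on $\lambda^+$. So the gaps in [Sh542, Conclusion 6] disappear, all cofinalities are handled simultaneously, and the result continues past $\aleph_\omega$.

**Discussion.** We now show that no entry of Definition 2 can be improved in any model. In Claims 7–9 we work in ZFC, with $\kappa=\lambda^+$ and an arbitrary filter $D$ on $\kappa$. We use only that positive sets are unbounded.

First we show that I can imitate one large partition by many small ones. This fact, and the counting in Claim 8, are related to the arguments of Kunen and Prikry [KP] on decomposable ultrafilters.

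**6. Fact.** Let $h$ be a function on $\kappa$ with at most $\tau$ values. Player I has a procedure, using only functions into $\mu$, such that:

(a) it ends after fewer than $\tau^+$ moves (finitely many if $\tau$ is finite);

(b) whatever sets of size $<\mu$ are answered, $h$ takes fewer than $\mu$ values on the survivors.

*Proof:* Suppose I plays $\varphi\circ h$ for all $\varphi$ in a family $\Phi$ of functions into $\mu$. Let $Y$ be the set of values of $h$ on the survivors. Then $|\varphi[Y]|<\mu$ for all $\varphi\in\Phi$.

If $\mu$ is finite, let $\Phi$ consist of the functions from $\mathrm{ran}(h)$ to $\mu$ that vanish outside a finite set. Then $|Y|<\mu$.

If $\mu$ is infinite, we use induction on $\tau$. For $\tau\le\mu$, one injective $\varphi$ suffices. For $\tau>\mu$ it is enough to achieve $|Y|<\tau$ in fewer than $\tau^+$ moves, since the induction hypothesis then finishes the job.

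Suppose $\tau>\mu$ is singular. Split $\mathrm{ran}(h)$ into $\mathrm{cf}(\tau)$ pieces of size $<\tau$. Apply the induction hypothesis to each piece in turn, merging all values outside that piece into one. This leaves $|Y|\le\mathrm{cf}(\tau)\cdot\mu<\tau$.

Suppose $\tau>\mu$ is regular, and assume $h:\kappa\to\tau$. For each $\delta\le\tau$ of cofinality $\mu^+$, fix a cofinal $E_\delta\subseteq\delta$ of order type $\mu^+$, and put $\psi_\delta(y)=\mathrm{otp}(E_\delta\cap y)$ for $y<\delta$. For each $\xi<\mu^+$, fix an injection $\pi_\xi:\xi\to\mu$. Let $\Phi$ consist of the $\tau$ functions $\pi_\xi\circ\psi_\delta$, each extended by $0$ where it is undefined.

If $|Y|=\tau$, then $Y\cap\delta$ is cofinal in some such $\delta$. So $\psi_\delta[Y\cap\delta]$ is unbounded in $\mu^+$, and has $\mu$ elements below some $\xi<\mu^+$. The corresponding member of $\Phi$ takes $\mu$ values on $Y$, a contradiction. $\square_6$

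**7. Claim.** Let $\mu<\lambda$. Player I wins $\mathrm{GM}_{\kappa,\chi,\theta,\mu}(D)$ in each of these cases:

(1) $\lambda$ is regular and $\theta>\lambda$;

(2) $\lambda$ is singular, and either $\theta>\lambda$, or $\chi\ge\lambda$ and $\theta>\nu$.

*Proof:* (1) Fix pairwise eventually different functions $x_\alpha:\lambda\to\lambda$ for $\alpha<\kappa$. For each $(\xi,\eta)\in\lambda\times\lambda$ in turn, I applies Fact 6 to $\alpha\mapsto\min(x_\alpha(\xi),\eta)$. Each application takes fewer than $\lambda$ moves, so altogether he uses at most $\lambda$.

Suppose $\mu$ ordinals survive. Since $\mu<\lambda$, their functions take distinct values at some $\xi$, and these values lie below some $\eta<\lambda$. This contradicts Fact 6. So fewer than $\mu$ ordinals survive.

(2) For each $i<\nu$ in turn, I makes $\alpha\mapsto f_\alpha(i)$ take fewer than $\mu$ values on the survivors. If $\chi\ge\lambda$, this takes $\nu$ moves in all. Otherwise it takes at most $\lambda$ moves, by Fact 6. The remaining values are bounded by some $b\in\Pi$. Since $b<^*f_\alpha$ for all large $\alpha$, the set of survivors is bounded. $\square_7$

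**8. Claim.** If $\lambda$ is regular and $\theta>\lambda$, then II does not win $\mathrm{GM}_{\kappa,\kappa,\theta,\lambda}(D)$.

*Proof:* For $\alpha<\kappa$ fix an injection $t_\alpha:\alpha\to\lambda$. Define $e_\alpha:\alpha\to\lambda$ recursively by
$$e_\alpha(\xi)=\sup\bigl(\{t_\alpha(\xi)\}\cup\{e_\beta(\xi):\xi<\beta<\alpha,\ t_\alpha(\beta)\le t_\alpha(\xi)\}\bigr).$$
Then:

(i) for each $b<\lambda$, fewer than $\lambda$ ordinals $\xi<\alpha$ have $e_\alpha(\xi)\le b$;

(ii) if $\beta<\alpha$, then $e_\beta(\xi)\le e_\alpha(\xi)$ for all but fewer than $\lambda$ ordinals $\xi<\beta$.

For $\xi<\kappa$, let $h^\xi(\alpha)=e_\alpha(\xi)$ if $\xi<\alpha$, and $h^\xi(\alpha)=0$ otherwise.

Suppose $\sigma$ is a winning strategy for II. We build two plays of length $\lambda$, both following $\sigma$. Her answers in the second play will tell I how to defeat her in the first.

At step $i<\lambda$, consider for each $\xi<\kappa$ the answer that $\sigma$ would now give to $h^\xi$ in the first play. Each answer is bounded in $\lambda$. So there are $b_i\in[i,\lambda)$ and distinct ordinals $\xi_{i,s}$, for $s<\lambda$, such that the answer to each $h^{\xi_{i,s}}$ is contained in $b_i+1$.

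In the second play, I now plays
$$u_i(\beta)=\sup\{s<\lambda:\xi_{i,s}<\beta\text{ and }e_\beta(\xi_{i,s})\le b_i\},$$
which is below $\lambda$ by (i). Let $s_i<\lambda$ exceed all members of the answer, and put $\xi_i=\xi_{i,s_i}$. In the first play, I plays $h^{\xi_i}$.

After $\lambda$ steps both sets of survivors are unbounded, because $\theta>\lambda$. Choose a survivor $\beta$ of the second play above all the $\xi_i$, and a survivor $\alpha>\beta$ of the first. For every $i$ we have $u_i(\beta)<s_i$, and therefore
$$e_\alpha(\xi_i)\le b_i<e_\beta(\xi_i).$$
As $b_i\ge i$, the values $e_\beta(\xi_i)$ are unbounded in $\lambda$. So there are $\lambda$ distinct ordinals $\xi_i$, contradicting (ii). $\square_8$

**9. Claim.** Let $\lambda$ be singular. Then II does not win $\mathrm{GM}_{\kappa,\chi,\theta,\mu}(D)$ in any of these cases:

(a) $\chi=\kappa$, $\mu<\lambda$ and $\theta>\omega$;

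(b) $\chi=\lambda$, $\mu\le\nu$ and $\theta>\omega$;

(c) $\mu\le\nu$, $\nu>\omega$ and $\theta\ge\lambda$;

(d) $\mu=\lambda$, $\theta\ge\lambda$, and either $\nu>\omega$ or $\theta>\lambda$.

*Proof:* Suppose $\sigma$ is a winning strategy. Let $T$ be the set of positions following $\sigma$ that have finite length in cases (a) and (b), and length $<\lambda$ in cases (c) and (d). In each case the union of an increasing $\omega$-sequence from $T$ has length $<\theta$, so it has unboundedly many survivors.

For limit $\delta<\kappa$ fix a club $C_\delta\subseteq\delta$ of order type $\mathrm{cf}(\delta)$. For other $\delta$ let $C_\delta=\emptyset$. Since $\lambda$ is singular, there is a least $i(\delta)<\nu$ with $|C_\delta|<\lambda_{i(\delta)}$. Define $d_\delta\in\Pi$ by putting $d_\delta(i)=0$ for $i<i(\delta)$, and
$$d_\delta(i)=\sup\{f_\eta(i):\eta\in C_\beta\text{ for some }\beta\in C_\delta\cup\{\delta\}\text{ with }\mathrm{cf}(\beta)=\omega\}$$
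for $i\ge i(\delta)$. Let $\Theta$ be a sufficiently large regular cardinal.

**9A. Fact.** Let $M\prec H(\Theta)$ be countable and contain $\langle C_\delta:\delta<\kappa\rangle$. Let $\beta=\sup(M\cap\kappa)\le\alpha<\kappa$. Then there is $g:\kappa\to\kappa$ in $M$ with $\beta\in C_{g(\alpha)}\cup\{g(\alpha)\}$.

*Proof:* Choose $g:\kappa\to\kappa$ in $M$ such that $\delta=g(\alpha)$ is at least $\beta$ and is minimal subject to this. The identity is one candidate. Suppose $\delta>\beta$. By minimality $\delta$ is a limit ordinal.

For $\xi\in M\cap\kappa$, the function $\alpha'\mapsto\min(C_{g(\alpha')}\setminus\xi)$, taken to be $0$ where undefined, belongs to $M$. Its value at $\alpha$ is below $\delta$, hence below $\beta$ by minimality. So $C_\delta\cap\beta$ is cofinal in $\beta$, and $\beta\in C_\delta$. $\square_{9A}$

**9B. Fact.** Let $p\in T$, $g:\kappa\to\kappa$ and $k<\nu$. There are $q\in T$ extending $p$ and $b\in\Pi$ such that for every $\alpha\in A_q$,
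$$d_{g(\alpha)}(i)\le b(i)\quad\text{for some } i\ge\max(k,i(g(\alpha))).$$

*Proof:* Write $i_\alpha=\max(k,i(g(\alpha)))$ and $d^\alpha=d_{g(\alpha)}$. Say that $b$ *catches* $\alpha$ if the displayed statement holds. Let $Z=\{(i,y):i<\nu,\ y<\lambda_i\}$, a set of size $\lambda$.

*Case (a).* I plays the function $\alpha\mapsto(i_\alpha,d^\alpha(i_\alpha))$ into $Z$. The answer $B$ has size $<\lambda_0$. So $b(i)=\sup\{y:(i,y)\in B\}$ defines a member of $\Pi$, and it catches all survivors.

*Cases (b) and (c).* First I makes $\alpha\mapsto i_\alpha$ take fewer than $\mu$ values on the survivors. Since $\mu\le\nu$, these values lie below some $l<\nu$. Next he makes $\alpha\mapsto d^\alpha(l)$ take fewer than $\mu$ values, which lie below some $y<\lambda_l$. Each step takes one move in case (b), and fewer than $\lambda$ moves in case (c), by Fact 6. Any $b\in\Pi$ with $b(l)=y$ catches all survivors.

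*Case (d).* For $u:\kappa\to\nu$ and $m<\nu$, a *probe of $u$ above $m$* is the following move. Put $u^*(\alpha)=\max(u(\alpha),i_\alpha)$, and let I play the function
$$\alpha\mapsto\bigl(u^*(\alpha),\,d^\alpha(u^*(\alpha))\bigr)$$
into $Z$. Let $B$ be the answer, and choose $l\in[m,\nu)$ with $|B|<\lambda_l$. Define $b_B\in\Pi$ by $b_B(i)=\sup\{y:(i,y)\in B\}$ for $i\ge l$, and $b_B(i)=0$ for $i<l$. Then every survivor $\alpha$ is caught by $b_B$ or satisfies $u^*(\alpha)<l$.

First I probes the zero function above $0$. This gives $b^0\in\Pi$ and $l_0<\nu$ such that every survivor not caught by $b^0$ has $i_\alpha<l_0$.

Next he simulates the procedure of Fact 6, with $\nu$ in place of $\mu$, for the function $h(\alpha)=d^\alpha(l_0)<\lambda_{l_0}$. Whenever the procedure asks him to play $u:\kappa\to\nu$, he probes $u$ above $l_0+1$. He gives the procedure the resulting ordinal $l$, a subset of $\nu$ of size $<\nu$, as the simulated answer.

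The number of these probes has cardinality at most $\lambda_{l_0}$, and each resulting $b_B$ vanishes at all $i\le l_0$. So their pointwise supremum $b^1$ belongs to $\Pi$. Every real survivor not caught by $b^1$ also survives the simulated play. On the simulated survivors $h$ takes fewer than $\nu$ values, all below some $y<\lambda_{l_0}$.

Thus a real survivor caught by neither $b^0$ nor $b^1$ has $i_\alpha<l_0$ and $d^\alpha(l_0)<y$. Any $b\in\Pi$ with $b\ge b^0,b^1$ pointwise and $b(l_0)\ge y$ therefore catches all survivors. $\square_{9B}$

**9C.** *Continuation of the proof of Claim 9.* Take $N\prec H(\Theta)$ containing all the objects fixed above, such that $\beta=N\cap\kappa$ is an ordinal below $\kappa$ of cofinality $\omega$. Take a countable $M\prec N$ containing these objects, with $C_\beta\subseteq M$. Then $\sup(M\cap\kappa)=\beta$. List the functions from $\kappa$ to $\kappa$ in $M$ as $\langle g_n:n<\omega\rangle$.

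Starting with the empty position $p_0$, we choose increasing positions $p_n\in T\cap M$. Given $p_n$, by elementarity $M$ contains a sequence $\langle(q_k,b_k):k<\nu\rangle$ such that $(q_k,b_k)$ satisfies Fact 9B for $p_n$, $g_n$ and $k$. As $\lambda_0>\nu$, the pointwise supremum $b=\sup_k b_k$ belongs to $\Pi\cap M$.

Some member of the scale with index in $M$ eventually dominates $b$. Hence $b<^*f_\eta$ for some $\eta\in C_\beta\subseteq M$. Choose $k\in M\cap\nu$ with $b(i)<f_\eta(i)$ for all $i\ge k$, and put $p_{n+1}=q_k$.

For each $\alpha\in A_{p_{n+1}}$ there is now $i\ge i(g_n(\alpha))$ with $d_{g_n(\alpha)}(i)<f_\eta(i)$. Since $\eta\in C_\beta$ and $\mathrm{cf}(\beta)=\omega$, the definition of $d_{g_n(\alpha)}$ gives
$$\beta\notin C_{g_n(\alpha)}\cup\{g_n(\alpha)\}.$$
Finally, choose a survivor $\alpha\ge\beta$ of $\bigcup_n p_n$. The last display holds for this $\alpha$ and every $n$, contradicting Fact 9A. $\square_9$

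**10. Conclusion** (ZFC). If $\kappa$ is a successor cardinal and $(\kappa,\chi,\theta,\mu)$ is not admissible, then there is no filter $D$ on $\kappa$ for which II wins $\mathrm{GM}_{\kappa,\chi,\theta,\mu}(D)$.

Consequently, in the model of Conclusion 5, for every uncountable regular $\kappa$ and every $\kappa$-complete filter $D$ on $\kappa$, II wins if and only if the parameters are admissible.

*Proof:* For regular $\lambda$, use Claim 7(1) if $\mu<\lambda$ and Claim 8 if $\mu=\lambda$. For singular $\lambda$:

- rows 1 and 3 follow from Claim 7(2);
- row 2 follows from Claim 7(2) if $\nu=\omega$, and from Claim 9(c) if $\nu>\omega$;
- rows 4, 5 and 6 follow from Claim 9(b), (a) and (d) respectively. $\square_{10}$

**10A. Remark.** Claim 9 cannot be proved by giving I a winning strategy. Suppose $\lambda^{\aleph_0}=\lambda$, $\theta=\omega+1$ and $D$ is $\kappa$-complete. Against a fixed strategy of I, and for each $\alpha<\kappa$, let II always answer $\{h_\zeta(\alpha)\}$. At most $\lambda$ plays arise, and their sets of survivors cover $\kappa$. So she wins one of them. Thus under GCH the game $\mathrm{GM}_{\kappa,\kappa,\omega+1,2}(D)$ on $\kappa=\aleph_{\omega_1+1}$ is undetermined for every $\kappa$-complete $D$.

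**11. Claim.** Suppose II wins $\mathrm{GM}_{\kappa,\kappa,\omega_1,2}(D_\kappa)$ for some filter $D_\kappa$, both for $\kappa=\aleph_3$ and for $\kappa=\aleph_4$. Then there is an inner model with a proper class of strong cardinals and a proper class of Woodin cardinals.

*Proof:* By [JSSS], the conclusion holds if $\square(\kappa)$ and $\square_\kappa$ both fail for some regular $\kappa\ge\aleph_3$ such that $\tau^{\aleph_0}<\kappa$ for all $\tau<\kappa$. Since $\square_\kappa$ implies $\square(\kappa^+)$, it suffices to show that a win for II at $\kappa$ gives this inequality and the failure of $\square(\kappa)$.

If $\tau<\kappa\le\tau^{\aleph_0}$, then I wins by playing the coordinates of an injection $\kappa\to{}^\omega\tau$. So the inequality holds.

For the square we use the argument of Silver and Solovay (see [HSTW, Theorem 2.5]). Force with $\mathrm{Col}(\omega_1,2^\kappa)$. Let I play all ground model functions from $\kappa$ to ordinals below $\kappa$, in $\omega_1$ moves, against II's strategy. All proper initial segments of the play lie in $V$.

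The sets of survivors generate an ultrafilter on $\mathcal P(\kappa)^V$, any countably many members of which have nonempty intersection. So the ultrapower $j:V\to N$ is well-founded, and it has critical point $\kappa$. If $\bar C\in V$ is a coherent sequence of clubs on $\kappa$, then $j(\bar C)_\kappa$ is a thread of it.

Take two mutually generic extensions. In their joint extension $\mathrm{cf}(\kappa)>\omega$, so the two threads have cofinally many common limit points and hence coincide. Therefore the thread lies in $V$. $\square_{11}$

**11A. Remark.** We do not determine the exact consistency strength of Conclusion 5. Nor do we classify the game on inaccessible cardinals, of which that model has none.
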